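\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[A Short Proof of Compactness for CMC Surfaces]{A Short Proof of Compactness for Constant Mean Curvature Surfaces in Three Manifolds with Positive Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's compactness theorem for embedded constant mean curvature surfaces of bounded area and genus in a closed three manifold with positive Ricci curvature. We lift the surfaces to the unit tangent bundle, where the limit is embedded and the multiplicity is always one. The multiplicity is controlled by an inequality for the distance between two sheets, so no Jacobi field or foliation has to be constructed.
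\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian three manifold. A surface in $M$ has constant mean curvature (CMC) $H$ if its mean curvature vector $\bH$ is $H$ times a unit normal field. When $H=0$ the surface is minimal, and we then allow it to be one-sided. We do not assume that surfaces are connected or orientable.

The purpose of this paper is to give a short proof of the following theorem of Sun \cite[Theorem 1.1]{Sun}.

\begin{theorem}\label{T:main}
Assume that $M$ has positive Ricci curvature. Let $\Sigma_i\subset M$ be nonempty closed embedded CMC surfaces, with mean curvatures $|H_i|\le H_0$ and with uniformly bounded genus and area. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item There is a closed, smoothly immersed, self-touching CMC surface $\Sigma$ with finitely many neck pinching points. Away from these points, $\Sigma_i$ converges smoothly to $\Sigma$ with multiplicity one.
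\item There is a closed embedded minimal surface $\Sigma$ to which $\Sigma_i$ converges with multiplicity two, as varifolds and smoothly away from a finite set.
\end{enumerate}
\end{theorem}

An immersed surface is {\bf self-touching} if near each non-embedded point it consists of two tangent disks, one lying on one side of the other. Such a point is a {\bf neck pinching} point if the two disks are joined within $\Sigma_i$ in arbitrarily small balls; see Definition \ref{D:neck}. Smooth convergence with multiplicity $m$ means that locally, for large $i$, the surface $\Sigma_i$ consists of $m$ graphs over each sheet of $\Sigma$, and that these graphs tend to zero in every $C^k$.

We deduce Theorem \ref{T:main} from a statement that has only one case. Let $\Pi:UM\to M$ be the unit tangent bundle, put $h_i=|H_i|$, and define the {\bf lift} of $\Sigma_i$ by
\[
N_i=\{\nu\in UM:\ \nu \text{ is normal to } \Sigma_i \text{ and } \bH=h_i\nu \text{ at } \Pi(\nu)\}.
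\]
This is a closed embedded surface. It covers $\Sigma_i$ once if $h_i>0$ and twice if $h_i=0$.

\begin{theorem}\label{T:lift}
Under the hypotheses of Theorem \ref{T:main}, a subsequence of $N_i$ converges smoothly and with multiplicity one, away from finitely many fibers of $\Pi$, to a closed embedded surface $N\subset UM$. The map $\Pi|_N$ is a CMC immersion.
\end{theorem}

\subsection{Compactness Theorem}
The subject begins with the theorem of Choi and Schoen \cite{CS} for minimal surfaces. Following White \cite{W87} and Colding--Minicozzi \cite{CM12}, Sun treated CMC surfaces by constructing a positive Jacobi field on the limit. He uses one foliation by disks to remove the singularities of the limit, and another to extend the Jacobi field across them. Aiex and Hong \cite{AH} proved a free boundary version, and Bourni, Sharp and Tinaglia \cite{BST} proved multiplicity one convergence for CMC hypersurfaces of bounded index and area. For minimal surfaces, White \cite{W15} gave a more economical argument. It removes the singularities with Gulliver's theorem on branched disks, obtains the Jacobi field from the Harnack inequality, and passes across the singular points with a cutoff.

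We keep the outline of Choi and Schoen and simplify it in three ways.

First, the lift takes care of orientations. The limit upstairs is embedded and carries its own unit normal. Minimal, non-minimal and one-sided limits are therefore handled together, without passing to a cover of $M$.

Second, we do not linearize the equation. If two sheets with the same orientation come together, the logarithm of the distance between them satisfies a differential inequality, and one integration by parts gives a contradiction. This replaces the linearized equation, the Harnack inequality, and the construction and extension of the Jacobi field.

Third, embeddedness of the lift shows that each end of the limit has density one. The singularities are then removed by Allard's theorem, which the earlier proofs already use for another purpose. We need neither a foliation nor a theorem on branched surfaces. A single curvature estimate suffices, and its proof does not use Simons' inequality.

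Several of the ingredients are borrowed. The point selection in Lemma \ref{L:eps} is from \cite{CS}, in the blow-up form used in \cite{W87}. The decomposition into annuli by a tangent cone and the use of a logarithmic cutoff are as in \cite{W15}. Lemma \ref{L:distance} is a local form of the proof of Frankel's theorem by Petersen and Wilhelm \cite{PW}; Colding and Minicozzi \cite{CM26} prove closely related inequalities for the distance between minimal hypersurfaces. The integration by parts is the one in \cite{FCS}. Lifts to $UM$ appear in Labourie's compactness theory for surfaces of prescribed Gauss curvature \cite{L}.

\subsection{Touching Phenomenon}
By the maximum principle, two distinct sheets of a non-minimal limit can touch only if their mean curvature vectors are opposite; see for instance \cite{Me,ZZ}. Their lifts then pass through antipodal points of the fiber, so they do not meet.

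Multiplicity two has the same explanation. In the round $S^3$, the pair of spheres $\{x_4=\pm s\}$ converges to the equator with multiplicity two as $s\to0$, while its lift converges to two disjoint spheres in $US^3$. In general, alternative (2) of Theorem \ref{T:main} occurs when $N$ double covers its image and $N_i$ does not.

\subsection{Organization of the Paper}
Section 2 states the standard results we use and proves the curvature estimate. Section 3 proves the distance inequality. Section 4 proves Theorem \ref{T:lift} and then Theorem \ref{T:main}.

\section{Curvature Estimate}

We write $A$ for the second fundamental form, $|X|$ for the area of a surface $X$, and $B_\rho(x)$ for a geodesic ball of $M$. The vector $\bH$ is the trace of $A$, so that for a function $f$ on $M$,
\begin{equation}\label{E:laplace}
\Delta_Xf=\tr_X\Hess f+\langle\nabla f,\bH\rangle .
\end{equation}

\subsection{Standard Tools}
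Besides elliptic regularity and the strong maximum principle \cite{GT}, we use the following facts.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item \emph{Local graphs} \cite[Section 4]{PR}, \cite[Chapter 6]{GT}. Suppose that a properly immersed CMC surface has $|A|\le C$ in a ball of radius $\rho$ about one of its points. Then near that point it is a graph over a disk of definite size, with all derivatives bounded in terms of $C$, $\rho$ and the metric.

Consequently, a sequence of properly immersed CMC surfaces with locally bounded curvature and area has a subsequence with the following property. Over some neighborhood of each point $x$, the surfaces eventually consist of a fixed number of embedded disks, and these converge smoothly, together with their unit normals, to disks through $x$. Both statements hold for a smoothly convergent sequence of ambient metrics.

\item \emph{Monotonicity} \cite[\S17]{Si}. An integral $2$-varifold $V$ with bounded generalized mean curvature has a density $\lim_{\rho\to0}\|V\|(B_\rho(x))/\pi\rho^2$ at every point. A closed surface $X\subset M$ with $|\bH|\le H_0$ and $|X|\le\Lambda$ satisfies
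\begin{equation}\label{E:area}
c\rho^2\le |X\cap B_\rho(x)|\le C\rho^2\qquad(0<\rho\le1).
\end{equation}
The upper bound holds for all $x\in M$ and the lower bound for $x\in X$. The constants $c,C>0$ depend only on $M,H_0,\Lambda$.

\item \emph{Allard's theorem} \cite[\S8]{Al}, \cite[\S24]{Si}. (a) Near a point of density one, an integral $2$-varifold with bounded generalized mean curvature is an embedded $C^{1,\alpha}$ disk of multiplicity one. (b) Suppose that properly embedded CMC surfaces with uniformly bounded mean curvature converge as varifolds, in an open set, to a smooth properly embedded surface of multiplicity one, possibly empty. Then they converge smoothly with multiplicity one in that set.

\item \emph{Frankel's theorem} \cite{Fr}. In a closed connected three manifold with positive Ricci curvature, any two closed minimal surfaces intersect.
\end{enumerate}
As usual, (T2) and (T3) are transferred from Euclidean space by embedding $M$ isometrically.

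\subsection{Choi--Schoen Type Estimate}

\begin{lemma}\label{L:eps}
For every $\delta>0$ there is $\eps=\eps(\delta,M)>0$ with the following property. If $X\subset M$ is a closed CMC surface, $x\in X$, $\rho<\eps$ and $\int_{X\cap B_\rho(x)}|A|^2<\eps$, then $\rho|A|(x)\le\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $X_j,x_j,\rho_j$ with $\rho_j|A|(x_j)>\delta$, while $\rho_j$ and $\int_{X_j\cap B_{\rho_j}(x_j)}|A|^2$ tend to zero. Let $y_j$ maximize $(\rho_j-\dist(x_j,\cdot))|A|$ on $X_j\cap\overline B_{\rho_j}(x_j)$. Put $s_j=\rho_j-\dist(x_j,y_j)$ and $\lambda_j=|A|(y_j)$. Then $s_j\lambda_j>\delta$, so $\lambda_j\to\infty$, and $|A|\le2\lambda_j$ on $B_{s_j/2}(y_j)$.

Multiply the metric by $\lambda_j^2$. Now $|A|(y_j)=1$, and $|A|\le2$ on the ball of radius $\delta/2$ about $y_j$. By (T1), $\nabla A$ is uniformly bounded near $y_j$, so $|A|\ge\frac12$ on a disk of definite area in that ball. This is a contradiction, since $\int|A|^2$ is scale invariant.
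\end{proof}

\begin{corollary}\label{C:S}
Let $\Sigma_i$ be as in Theorem \ref{T:main}. After passing to a subsequence, there is a finite set $\cS\subset M$ such that:
\begin{enumerate}
\item the curvatures of $\Sigma_i$ are uniformly bounded on compact subsets of $M\setminus\cS$;
\item for each $p\in\cS$,
\[
\lim_{s\to0}\ \limsup_{i\to\infty}\ \sup_{\Sigma_i\cap (B_{3s}(p)\setminus B_{2s}(p))}s|A|=0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{E:area}, the number of components of $\Sigma_i$ is bounded, so the genus bound gives a lower bound for $\chi(\Sigma_i)$. The Gauss equation $|A|^2=H_i^2+2K_M(T\Sigma_i)-2K_{\Sigma_i}$ and the Gauss--Bonnet theorem then bound $\int_{\Sigma_i}|A|^2$. Pass to a subsequence along which the measures $|A|^2\,d\mathcal H^2|_{\Sigma_i}$ converge to a finite measure $\mu$, and let
\[
\cS=\{p:\mu(\{p\})\ge\eps(1,M)\}.
\]
Each point outside $\cS$ is the center of a closed ball of $\mu$-measure less than $\eps(1,M)$, so Lemma \ref{L:eps} gives (1). For (2), note that $\mu(\overline B_{4s}(p)\setminus B_s(p))\to0$ as $s\to0$, and apply Lemma \ref{L:eps} with $\rho=s$ and arbitrary $\delta$.
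\end{proof}

\section{Distance Inequality}

In this section the ambient three manifold satisfies $\Ric\ge\kappa$ for a constant $\kappa>0$.

\subsection{Distance Between Two CMC Surfaces}

\begin{lemma}\label{L:distance}
Let $\Gamma$ be an embedded surface with unit normal $\nu$ and $\bH=h\nu$, where $h\ge0$ is constant. Let $t$ be the signed distance on a tubular neighborhood of $\Gamma$, with $\nabla t=\nu$ on $\Gamma$. Let $\Gamma'$ be a surface in this neighborhood on which $|\bH|\le h$, $t>0$ and $t|\Hess t|\le\frac12$. Then $w=\log t$ satisfies
\begin{equation}\label{E:log}
\Delta_{\Gamma'}w+\tfrac12|\nabla_{\Gamma'}w|^2\le-\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla t|=1$, we have $\Hess t(\nabla t,\cdot)=0$. So \eqref{E:laplace} gives $\Delta t=-h$ on $\Gamma$. Along normal geodesics,
\[
\partial_t\Delta t=-|\Hess t|^2-\Ric(\nabla t,\nabla t)\le-\kappa ,
\]
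and hence $\Delta t\le-h-\kappa t$ where $t\ge0$.

Let $n$ be a unit normal of $\Gamma'$. Its component orthogonal to $\nabla t$ has length $|\nabla_{\Gamma'}t|$, so $|\Hess t(n,n)|\le|\Hess t|\,|\nabla_{\Gamma'}t|^2$. Applying \eqref{E:laplace} on $\Gamma'$, we obtain
\[
\Delta_{\Gamma'}t=\Delta t-\Hess t(n,n)+\langle\nabla t,\bH\rangle\le-\kappa t+\frac{|\nabla_{\Gamma'}t|^2}{2t}.
\]
Since $\Delta_{\Gamma'}w=t^{-1}\Delta_{\Gamma'}t-|\nabla_{\Gamma'}w|^2$, this is \eqref{E:log}.
\end{proof}

\subsection{Collapsing Sheets}
Let $P$ be an immersed surface with unit normal $\nu$. The \emph{normal graph} of a function $u$ on $P$ is the surface $x\mapsto\exp_x(u(x)\nu(x))$. When $u$ is small in $C^1$, we orient it by the unit normal close to $\nu$.

\begin{lemma}\label{L:collapse}
Let $u_i<v_i$ be functions tending to zero smoothly on $P$. Suppose that, for constants $h_i\geq 0$, both normal graphs have mean curvature vector equal to $h_i$ times their unit normal. Then every compactly supported Lipschitz function $\phi$ on $P$ satisfies
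\[
\kappa\int_P\phi^2\le2\int_P|\nabla\phi|^2 .
\]
\end{lemma}

\begin{proof}
Replace $P$ by a relatively compact neighborhood of the support of $\phi$. For small $a$, pull back the ambient metric to $P\times(-a,a)$ by $(x,s)\mapsto\exp_x(s\nu)$. There the graph $\Gamma_i$ of $u_i$ is embedded, and the graph $\Gamma_i'$ of $v_i$ lies above it. Since $u_i\to0$ smoothly, the signed distance $t$ to $\Gamma_i$ has uniformly bounded Hessian on a tubular neighborhood of fixed width. Over a neighborhood of the support of $\phi$, the surface $\Gamma_i'$ eventually lies in this tubular neighborhood, and $t\to0$ uniformly on it. So Lemma \ref{L:distance} applies there for large $i$.

Regard $\phi$ as a function on $\Gamma_i'$, multiply \eqref{E:log} by $\phi^2$, and integrate:
\[
\kappa\int_{\Gamma_i'}\phi^2\le\int_{\Gamma_i'}\Big(2\phi\langle\nabla\phi,\nabla w\rangle-\tfrac12\phi^2|\nabla w|^2\Big)\le2\int_{\Gamma_i'}|\nabla\phi|^2 .
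\]
Now let $i\to\infty$.
\end{proof}

\section{Compactness Theorem}

Let $\Sigma_i$ be as in Theorem \ref{T:main}, and fix $\kappa>0$ with $\Ric\ge\kappa$. We pass to a subsequence for which Corollary \ref{C:S} holds, $h_i\to h$, and the $h_i$ are either all positive or all zero.

\subsection{Smooth Limit}
Let $D\subset M$ be a smooth embedded disk through $x$ with $\bH=h\nu$ for a unit normal $\nu$. We call $D$ a \emph{limit disk at $x$} if, over each relatively compact open subset of $D\setminus\{x\}$, the surfaces $\Sigma_i$ contain normal graphs tending to zero smoothly.

\begin{lemma}\label{L:touch}
Two limit disks at $x$ are tangent at $x$, and near $x$ one lies on one side of the other. If their mean curvature vectors at $x$ are equal, then they coincide near $x$.
\end{lemma}

\begin{proof}
If the disks were transverse at $x$, they would also meet transversally at nearby points. This would force $\Sigma_i$ to cross itself. So near $x$ they are graphs of functions $u,v$ over their common tangent plane, with $u(0)=v(0)$. Over any annulus centered at $0$, the approximating graphs are equal or disjoint, because $\Sigma_i$ is embedded. Hence $u-v$ does not change sign. If the mean curvature vectors agree at $x$, then $u$ and $v$ solve the same elliptic equation, and the strong maximum principle gives $u=v$.
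\end{proof}

\begin{lemma}\label{L:punctured}
A subsequence of $N_i$ converges smoothly in $UM\setminus\Pi^{-1}(\cS)$, with finite multiplicity, to a properly embedded surface $N^*$. Moreover:
\begin{enumerate}
\item $\Pi|_{N^*}$ is an immersion, and at $\nu\in N^*$ it has unit normal $\nu$ and mean curvature vector $h\nu$;
\item distinct points of $N^*$ in the same fiber are antipodal;
\item over each connected relatively compact open set $P\subset N^*$, the sheets of $N_i$ are, for large $i$, the lifts of the normal graphs of functions $u_i^1<\dots<u_i^m$ that tend to zero smoothly.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (T1) to the immersions $\Pi|_{N_i}$ in $M\setminus\cS$. Over a neighborhood of each $x\notin\cS$, the surface $N_i$ consists of finitely many disks, which converge to lifts of limit disks at $x$. Let $N^*$ be the union of all these lifts. Then (1) holds. By Lemma \ref{L:touch}, the normals of the limit disks at $x$ agree up to sign, and two lifts through the same point of $\Pi^{-1}(x)$ coincide near that point. So $N^*$ is properly embedded and (2) holds.

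Near a point of $N^*$, the sheets of $N_i$ project to normal graphs, which are disjoint because $\Sigma_i$ is embedded. Number them by their height in the direction $\nu$. The numberings agree on overlaps, and this gives (3).
\end{proof}

We give $N^*$ the metric and second fundamental form of the immersion $\Pi|_{N^*}$.

\begin{theorem}\label{T:remove}
The closure $N$ of $N^*$ is a closed embedded surface in $UM$, and $N\setminus N^*$ is finite. A small disk of $N$ about any point $\nu$ is the lift of a limit disk at $\Pi(\nu)$, with mean curvature vector $h\nu$ at that point.
\end{theorem}

\begin{proof}
Only the fibers over $\cS$ need attention. Fix $p\in\cS$, let $r=\dist(p,\Pi(\cdot))$ on $N^*$, and take $r_0$ small. By \eqref{E:area} and Corollary \ref{C:S},
\begin{equation}\label{E:ends}
|N^*\cap\{r<\rho\}|\le C\rho^2,\qquad\text{and}\qquad r|A|\to0\ \text{ as } r\to0 .
\end{equation}

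\emph{Step 1: the first variation does not see $p$.} Let $E$ be a union of components of $N^*\cap\{r<r_0\}$, and let $Y$ be a smooth vector field with compact support in $B_{r_0}(p)$. Cut off $Y$ between the radii $\rho$ and $2\rho$ and apply the divergence theorem on $E$. The error is $O(\rho)$ by \eqref{E:ends}. Hence
\begin{equation}\label{E:variation}
\int_E\dv_EY=-h\int_E\langle\nu,Y\rangle .
\end{equation}
So $\Pi(E)$, counted with multiplicity, is an integral varifold with bounded mean curvature in all of $B_{r_0}(p)$. In particular, by (T2), $\rho^{-2}|N^*\cap\{r<\rho\}|$ has a limit as $\rho\to0$.

\emph{Step 2: each end has density one.} Take any sequence $\rho_j\to0$, and dilate $\Pi|_{N^*}$ by $1/\rho_j$ in normal coordinates at $p$. By \eqref{E:ends} and (T1), a subsequence converges smoothly in $\mathbb R^3\setminus\{0\}$ to a union of planes with multiplicities, and no area is lost at the origin. By Step 1, the area of this union in $B_R(0)$ is a constant times $R^2$. A plane at distance $d$ from the origin contributes $\pi(R^2-d^2)_+$, so all the planes pass through the origin.

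Since $\rho_j$ was arbitrary, $|\nabla r|\to1$ on $N^*$ as $r\to0$. Decrease $r_0$ so that $r$ has no critical point in $\{r\le r_0\}$. As $r$ is proper, $N^*\cap\{r<r_0\}$ is then a finite union of annuli, each meeting every level $\{r=\rho\}$, $0<\rho<r_0$, in one circle. Let $E$ be one of the annuli and $\gamma_\rho$ its level circle.

By the same blow-up, for small $\rho$ the dilated curve $\rho^{-1}\Pi(\gamma_\rho)$ is $C^1$ close to a great circle traversed $k\geq1$ times, and $\nu$ is nearly constant along it. So no two points of $\gamma_\rho$ are antipodal, and $\Pi$ is injective on $\gamma_\rho$ by Lemma \ref{L:punctured}(2). The $k$ strands of the curve are therefore ordered by latitude. As the curve is connected, $k=1$. Thus $\gamma_\rho$ has length $(2\pi+o(1))\rho$, and the coarea formula gives
\[
|E\cap\{r<\rho\}|=(\pi+o(1))\rho^2 .
\]

\emph{Step 3: the ends close up.} By Steps 1 and 2 and (T3)(a), near $p$ the set $\Pi(E)\cup\{p\}$ is an embedded $C^{1,\alpha}$ disk $D$, and $E$ covers $D\setminus\{p\}$ once. The continuous unit normal $\nu$ on $D\setminus\{p\}$ extends to $p$, with some value $\nu_E$. By \eqref{E:variation}, $D$ is the graph of a weak solution of the CMC equation, so $D$ is smooth. By Lemma \ref{L:punctured}(3), it is a limit disk at $p$. Near $\nu_E$, its lift is $E\cup\{\nu_E\}$.

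If two different annuli had the same $\nu_E$, they would intersect by Lemma \ref{L:touch}, which is impossible. So adding the points $\nu_E$ to $N^*$ gives a closed embedded surface.
\end{proof}

\subsection{Smooth Convergence}

\begin{proof}[Proof of Theorem \ref{T:lift}]
By Lemma \ref{L:punctured} and Theorem \ref{T:remove}, it remains to show that the multiplicity is one. Suppose that it is at least two on a component of $N^*$. This component is a closed connected surface $N'\subset N$ with a finite set removed. Let $d$ be the distance in $N'$ to that set, and put
\[
\phi_\sigma=\min\Big\{1,\ \frac{\log^+(d/\sigma^2)}{\log(1/\sigma)}\Big\},
\]
with $\phi_\sigma=1$ if the set is empty. Then $\phi_\sigma$ has compact support in $N^*$. As $\sigma\to0$,
\[
\int_{N'}\phi_\sigma^2\to|N'|>0,\qquad \int_{N'}|\nabla\phi_\sigma|^2=O\big(1/|\log\sigma|\big).
\]
On the other hand, Lemma \ref{L:punctured}(3) gives functions $u_i^1<u_i^2$ near the support of $\phi_\sigma$. Their graphs lift to $N_i$, so they satisfy the hypothesis of Lemma \ref{L:collapse}. Hence $\kappa\int\phi_\sigma^2\le2\int|\nabla\phi_\sigma|^2$, which is false for small $\sigma$.
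\end{proof}

We now recall the notion of neck pinching from \cite[Definition 4.4]{Sun}. Suppose that $\Sigma_i$ converges smoothly with multiplicity one, away from a finite set, to a self-touching surface $\Sigma$. Let $D_1,D_2$ be the two disks at a touching point $p$. For small $\rho$ and $a=1,2$, let $G_i^a\subset\Sigma_i$ be the graph over a fixed nonempty compact connected subset of $(D_a\cap B_\rho(p))\setminus\{p\}$. Since this punctured disk is connected, the choice of subset does not matter below.

\begin{definition}\label{D:neck}
The point $p$ is a {\bf neck pinching} point if, for every sufficiently small $\rho$, the graphs $G_i^1$ and $G_i^2$ lie in the same component of $\Sigma_i\cap B_\rho(p)$ for all but finitely many $i$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:remove} and Lemma \ref{L:touch}, each fiber contains at most two points of $N$. By the upper bound in \eqref{E:area}, no area of $\Sigma_i$ concentrates at $\cS$. So the convergence described below also holds in the sense of varifolds, and the lower bound in \eqref{E:area} shows that the limit is nonempty.

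Suppose that $h>0$. Then $\Pi:N_i\to\Sigma_i$ is a bijection. Let $\Sigma$ be the immersed CMC surface $\Pi|_N$. It is self-touching by Lemma \ref{L:touch}. By Theorem \ref{T:lift}, $\Sigma_i$ converges to it smoothly with multiplicity one away from $\cS$.

Suppose that $h=0$. By Lemma \ref{L:touch}, any two limit disks at a point coincide near it. So $\Sigma=\Pi(N)$ is an embedded minimal surface, and it is connected by (T4). The map $N\to\Sigma$ is then a covering of degree one or two. By Theorem \ref{T:lift}, $\Sigma_i$ converges to $\Sigma$ smoothly away from $\cS$, with multiplicity
\[
\frac{\deg(N\to\Sigma)}{\deg(N_i\to\Sigma_i)}\in\{1,2\}.
\]
If the multiplicity is two, we have alternative (2).

In all remaining cases the convergence has multiplicity one. It is smooth off $\cS$, so every neck pinching point lies in $\cS$. Consider the points $p\in\cS$ in turn. If $p$ is not a touching point, then (T3)(b) gives smooth convergence near $p$.

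If $p$ is a touching point but not a neck pinching point, choose a small $\rho$ and a subsequence for which $G_i^1$ and $G_i^2$ lie in different components of $\Sigma_i\cap B_\rho(p)$. Let $X_i$ be the component containing $G_i^1$. As varifolds in $B_\rho(p)$, the surfaces $X_i$ converge to $D_1$ and the surfaces $(\Sigma_i\cap B_\rho(p))\setminus X_i$ converge to $D_2$, each with multiplicity one. Applying (T3)(b) to both sequences gives smooth convergence near $p$.

Neck pinching points remain so under passage to a subsequence. After finitely many steps we therefore obtain alternative (1).
\end{proof}

\end{document}
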